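\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{A P\'olya inequality for ECH capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\newcommand{\vol}{\op{vol}}
\newcommand{\AH}{{\mathcal A}_{\op{Hopf}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Hutchings conjectured that every ECH capacity of a dynamically convex domain in $\R^4$ is smaller than the leading term in the Weyl law. This is a symplectic counterpart of P\'olya's conjecture on eigenvalues. We prove it for all dynamically convex domains which are invariant under the Hopf circle action, including the toric ones. Without any symmetry, assuming that the Reeb flow rotates at a positive rate along every trajectory, we bound the $k^{th}$ capacity by $\sqrt{k}$ times an explicit function of the volume and the cylindrical capacity. This gives a closing lemma with universal constants. We also show that for each $k$ the constant in the conjecture cannot be lowered. We do not prove the conjecture in general.
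\end{abstract}

\section{Introduction}

\subsection{The sign of the error term}

Let $X\subset\R^4$ be a {\em nice star-shaped domain\/}, that is, a compact domain with smooth boundary transverse to the radial vector field. Its ECH capacities $c_k(X)$, defined in \cite{qech}, satisfy a Weyl law: the error term
\[
e_k(X)=c_k(X)-2\sqrt{k\vol(X)}
\]
is $o(\sqrt{k})$. Hutchings \cite{ruelle} showed that $e_k(X)=O(k^{1/4})$. He conjectured that generically $e_k(X)$ tends to $-1/2$ times the Ruelle invariant, and proved this for strictly convex and strictly concave toric domains. Edtmair \cite{packing} then showed that $e_k(X)=O(1)$. These statements are asymptotic, with constants depending on the fine geometry of $X$. Our subject is inequalities that hold for every $k$.

The standard Liouville form $\lambda_0$ restricts to a contact form on $\partial X$. Fix a trivialization of the contact structure. Let $\op{rot}(y,T)$ be the rotation number, measured in full turns, of the linearized Reeb flow along the trajectory of length $T$ starting at $y$; see \cite[\S1.2]{ruelle}. For a closed orbit $\gamma$, write $\theta(\gamma)$ for the rotation number over one period. The domain $X$ is {\em dynamically convex\/} if $\theta(\gamma)>1$ for all $\gamma$, or equivalently if all Conley-Zehnder indices are at least $3$.

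\begin{conjecture}
\label{conj:polya}
\cite[\S1.3]{ruelle}
If $X$ is dynamically convex, then $e_k(X)<0$ for all $k>0$.
\end{conjecture}

P\'olya conjectured similarly that the Neumann eigenvalues of a plane domain never exceed their Weyl approximation; see \cite{polya}. Conjecture~\ref{conj:polya} is false for general star-shaped domains, because their systolic ratio is unbounded \cite{abhs}. For dynamically convex domains, the case $k=1$ would bound the systolic ratio by $2$.

\subsection{A uniform bound}

\begin{definition}
A dynamically convex domain $X$ is {\em uniformly dynamically convex\/} if there are $c,C>0$ such that $\op{rot}(y,T)\ge cT-C$ for all $y\in\partial X$ and $T\ge 0$.
\end{definition}

In other words, the rotation rate whose integral is the Ruelle invariant has positive average for every invariant measure. Strictly convex domains have this property \cite{hwz}, and so do the examples in \S\ref{sec:examples}.

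A {\em Hopf orbit\/} is an unknotted simple Reeb orbit with self-linking number $-1$. Let $\AH(X)$ be the infimum of the actions of Hopf orbits. For dynamically convex $X$, Edtmair \cite{disk} identified $\AH(X)$ with the cylindrical capacity of $X$. This gives the linear bound $c_k(X)\le k\AH(X)$. Our first result is a bound of the order predicted by Conjecture~\ref{conj:polya}.

\begin{theorem}
\label{thm:uniform}
(proved in \S\ref{sec:uniform})
If $X$ is uniformly dynamically convex, then for all $k$ we have
\begin{equation}
\label{eqn:uniform}
\boxed{c_k(X)^2\le 8k\left(\vol(X)+\AH(X)^2\right).}
\end{equation}
\end{theorem}

Thus on any class of such domains with $\AH^2/\vol$ bounded, Conjecture~\ref{conj:polya} holds up to a single multiplicative constant, for all $k$ at once. The constants $c,C$ in the hypothesis do not enter the conclusion.

Irie \cite{irie} used the Weyl law to prove a closing lemma, and Hutchings \cite{closing} made this quantitative. Their argument now gives an explicit bound on the period.

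\begin{corollary}
Let $X$ be uniformly dynamically convex. Let $\{X_s\}_{s\in[0,1]}$ be a smooth family of nice star-shaped domains with $X_0=X$, which agree with $X$ outside a closed cone $N$. Suppose that the disjoint union of $X$ and a ball of capacity $\delta$ symplectically embeds into $X_1$. Then for some $s$, the hypersurface $\partial X_s$ has a Reeb orbit meeting $N$ with action at most
\[
L=8\delta^{-1}\left(\vol(X)+\AH(X)^2\right)+\delta.
\]
\end{corollary}

\begin{proof}
Let $k\ge0$ be the first index with $c_{k+1}(X)-c_k(X)<\delta$. Then $k\delta\le c_k(X)$, so \eqref{eqn:uniform} gives $c_k(X)\le L-\delta$, and hence $c_{k+1}(X)<L$. If the conclusion fails, then the actions below $L$ of orbit sets form a set of measure zero which is independent of $s$. The number $c_{k+1}(X_s)$ is continuous in $s$ and is the action of an orbit set \cite{irie}, so it is constant. But $c_{k+1}(X_1)\ge c_k(X)+\delta>c_{k+1}(X)$.
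\end{proof}

\subsection{Domains with circle symmetry}

Call $X\subset\C^2$ {\em Hopf invariant\/} if it is preserved by multiplication by unit complex numbers. In this case we obtain the conjectured constant.

\begin{theorem}
\label{thm:hopf}
(proved in \S\ref{sec:hopf})
Conjecture~\ref{conj:polya} holds for every Hopf invariant dynamically convex domain.
\end{theorem}

This covers all dynamically convex toric domains, with no assumption on the sign of the curvature of the moment image. By approximation, it also gives $e_k\le0$ for the unit ball of any complex norm on $\C^2$. The case $k=1$ follows from the Viterbo inequality, proved for toric domains and convex Hopf invariant domains in \cite{ghr}, and for the rest of this class in \cite{mrv}. Those proofs compare $X$ with a ball and a cylinder, which does not control the higher capacities.

\subsection{Optimality}

\begin{theorem}
\label{thm:optimal}
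(proved in \S\ref{sec:examples})
For every $k\ge1$ and $\epsilon>0$, there is a uniformly dynamically convex domain $X$ with $c_k(X)>(2-\epsilon)\sqrt{k\vol(X)}$.
\end{theorem}

For $k=1$, dynamically convex examples of this kind are due to Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{abhs2}, and our construction is modeled on theirs.

\begin{remark}
These results fall short of Conjecture~\ref{conj:polya}. Theorem~\ref{thm:uniform} loses a factor of $2$ and contains the extra term $\AH^2$, so it gives no bound on the systolic ratio. We also do not know whether dynamical convexity implies uniform dynamical convexity.
\end{remark}

\subsection{Outline of the rest of the paper}

In \S\ref{sec:stacking} we bound the capacities of a region between the graphs of two autonomous Hamiltonians. As in P\'olya's treatment of tiling domains, we place many copies of the region in a large standard domain. We then fill the complement with convex and concave toric domains, chosen so that the loss per copy tends to zero. Stacking subgraphs of Hamiltonians is a technique used in \cite{disk,packing}. The bound that we obtain is suggested by the values of link spectral invariants on autonomous Hamiltonians \cite{links,ps}, but the proof does not use those invariants.

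In \S\ref{sec:hopf} we deduce Theorem~\ref{thm:hopf}. Dynamical convexity enters as a one-sided bound on the slope of a Hamiltonian.

In \S\ref{sec:uniform} we prove Theorem~\ref{thm:uniform}. The main point is that positive rotation yields coordinates on a surface of section in which the Hamiltonian, after adding one full turn, is concave in the momentum variable.

In \S\ref{sec:examples} we construct the examples in Theorem~\ref{thm:optimal}.

\section{Upper bounds from stacking}
\label{sec:stacking}

\subsection{Preliminaries}

We use the monotonicity, conformality and disjoint union properties of ECH capacities from \cite{qech}. We also use the following feature of their definition. Suppose that $(X,\omega)$ is compact and exact, and that $\omega|_{\partial X}=d\lambda$ for a contact form $\lambda$ inducing the boundary orientation. Then $c_k(X)$ depends only on $(\partial X,\lambda)$.

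For $\delta>0$ define
\[
F_\delta(X)=\sup_{k\ge0}\left(c_k(X)-\delta k\right).
\]
This is monotone under symplectic embeddings and additive under disjoint unions. If $F_\delta(X)\le V/\delta$ for $\delta=\sqrt{V/k}$, then $c_k(X)\le2\sqrt{kV}$, and likewise with strict inequalities.

Let $D(A)\subset\C$ be the closed disk of area $A$ centered at the origin. Let $\omega_0$ be the standard area form, and let $R_t$ be rotation by angle $2\pi t$. All angular coordinates, including $\arg$, take values in $\R/\Z$. On $\R^2\times\C$ we use coordinates $(t,h,z)$ and the symplectic form $dh\wedge dt+\omega_0$. The characteristics of a graph $h=H(t,z)$ then project to the Hamiltonian flow $\dot x=H_y$, $\dot y=-H_x$, which we denote by $\phi_H^t$. For autonomous $G$, the map
\begin{equation}
\label{eqn:shear}
(t,h,z)\longmapsto\left(t,\,h+G(z),\,\phi_G^t(z)\right)
\end{equation}
is symplectic. If $G=-\pi|z|^2$ then $\phi_G^t=R_t$.

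For functions $G\le K$ on a given disk, let $S_n(G,K)$ be the set where $0<t<n$, the point $z$ is in the interior of the disk, and $G(z)<h<K(z)$. Write $S_n(K)=S_n(0,K)$. Suppose that $G,K\ge0$ Poisson commute and that their flows preserve the disk. Then \eqref{eqn:shear} takes $S_n(K)$ to $S_n(G,G+K)$, so
\begin{equation}
\label{eqn:stack}
F_\delta(S_n(G+K))\ge F_\delta(S_n(G))+F_\delta(S_n(K)).
\end{equation}

\subsection{Opening a slit}

The next lemma is a form of a construction of Traynor \cite{traynor}.

\begin{lemma}
\label{lem:slit}
For $R,\eta>0$ there is an area preserving embedding $(t,h):D(R)\to(0,1)\times(0,\infty)$ such that for each $\zeta$:
\begin{description}
\item{(i)} $h(\zeta)<\pi|\zeta|^2+\eta$.
\item{(ii)} Either $h(\zeta)<\eta$, or $t(\zeta)$ is within $\eta$ of $\arg\zeta$ in $\R/\Z$.
\end{description}
\end{lemma}

\begin{proof}
Choose nested loops $L_s$ in the half-strip, for $0<s\le R$, such that $L_s$ encloses area $s$, lies in $\{h<s+\eta/2\}$, and is a round circle for very small $s$. We can arrange that for $s\ge\eta/2$ the loop consists of a horizontal segment of length close to $1$, at a height $h(s)$ with $h'(s)$ close to $1$, together with an arc close to the boundary of the half-strip. By \cite[\S3.1]{schlenk}, there is an area preserving embedding taking $\partial D(s)$ to $L_s$. After rotating each circle, the point with argument $1/2$ goes to the point of the segment with $t=1/2$. Along the segment, area preservation gives $dt=d(\arg\zeta)/h'(s)$, so $t$ is close to $\arg\zeta$ there. The remaining points have argument close to $0$, and their images have $t$ close to $0$ or $1$, or $h$ close to $0$.
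\end{proof}

Given a continuous function $H\ge0$ on $\R/\Z\times D(A)$, let $X_H\subset\C^2$ be the closure of
\[
\left\{(\zeta,z)\;\big|\;\zeta\neq0,\ \pi|\zeta|^2<H(\arg\zeta,z)\right\}.
\]
Applying Lemma~\ref{lem:slit} to $\zeta$ and using uniform continuity, we obtain for each $\eta>0$ a symplectic embedding
\begin{equation}
\label{eqn:open}
X_H\longrightarrow\left\{0<t<1,\ \ 0<h<H(t,z)+\eta,\ \ z\in D(A)\right\}.
\end{equation}

\subsection{Lattice path estimates}

Fix $\delta>0$ and an integer $d\ge1$, and put $A=(d+1)\delta$. For a nonincreasing function $g\ge0$ on $[0,A]$, let $X[g]$ be the toric domain given by $\pi|z_1|^2\le A$ and $\pi|z_2|^2\le g(\pi|z_1|^2)$.

\begin{lemma}
\label{lem:lattice}
Suppose that $g$ is smooth and satisfies one of the following:
\begin{description}
\item{(a)} $g$ is convex, $g'<0$ on $[0,A)$, and $g(A)=0$.
\item{(b)} $g$ is concave and positive, and $d\cdot g(0)\le\left(d+\frac1{d+2}\right)g(A)$.
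\end{description}
Then
\[
F_\delta(X[g])\ge\sum_{i=1}^dg(i\delta)-(d+2)A.
\]
\end{lemma}

\begin{proof}
We use the lattice path formulas for concave and convex toric domains from \cite{concave,cg}; see also \cite[\S3.3]{ruelle}.

(a) Let $j_1\ge\cdots\ge j_d\ge1$ be integers. The concave path with edges $(1,-j_i)$ encloses $k=\sum_iij_i$ lattice points not on the path. The formula of \cite{concave} gives
\[
c_k(X[g])\ge\sum_i\min_{s\in[0,A]}\left(g(s)+j_is\right).
\]
Take $j_i=\lceil-g'(i\delta)\rceil$. By convexity, the $i^{th}$ minimum is at least $g(i\delta)+ij_i\delta-A$. Summing over $i$ proves the claim.

(b) By \cite{cg}, the capacity $c_k(X[g])$ is the minimum length of a convex lattice path enclosing at least $k+1$ lattice points. If the path has width $m$ and height $y_i$ over the integer $i$, then $\sum_{i=0}^m(y_i+1)\ge k+1$, and its length is
\[
\ell=\sum_{i=1}^m\max_{s\in[0,A]}\left(g(s)+(y_{i-1}-y_i)s\right)+Ay_m.
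\]
Taking $s=iA/(m+1)$ in the $i^{th}$ term gives
\begin{equation}
\label{eqn:width}
\ell\ge\sum_{i=1}^mg\left(\frac{iA}{m+1}\right)+\frac{A(k-m)}{m+1}.
\end{equation}
Now choose $k=\lfloor g(A)(d+1)/\delta\rfloor$. If $m=d$, then \eqref{eqn:width} gives $\ell-\delta k\ge\sum_ig(i\delta)-A$. If $m\neq d$, then it gives
\[
\ell-\delta k\ge g(A)\left(d+\frac{(m-d)^2}{m+1}\right)-2A\ge g(A)\left(d+\frac1{d+2}\right)-2A.
\]
By hypothesis, this is at least $\sum_ig(i\delta)-2A$.
\end{proof}

\subsection{The main estimate}

\begin{definition}
A function $K:\C\to\R$ is {\em round\/} if $K(z)=\kappa(\pi|\psi(z)|^2)$, where $\psi$ is a compactly supported area preserving diffeomorphism and the {\em profile\/} $\kappa:[0,\infty)\to\R$ is smooth and compactly supported. We then write
\[
\Lambda_\delta(K)=\sum_{i\ge1}\kappa(i\delta).
\]
A {\em nested\/} function is a finite sum of round functions whose differentials have disjoint supports. We regard this decomposition as part of the data, and extend $\Lambda_\delta$ additively.
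\end{definition}

\begin{lemma}
\label{lem:layer}
Let $K$ be round, with $K$ and $\psi$ supported in the interior of $D(A)$. If $C$ is a sufficiently large constant, then over $D(A)$ we have
\[
F_\delta(S_n(C+K))\ge n\left(dC+\Lambda_\delta(K)\right)-2(d+2)A
\]
for all $n\ge1$.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is the identity, and we identify radial functions with their profiles. Put $\kappa_2(s)=M(A-s)^2$ and $\kappa_1=\kappa+\kappa_2$. For $M$ large, $\kappa_1$ satisfies condition (a) of Lemma~\ref{lem:lattice}. For $C$ large, $g(s)=C-\kappa_2(A-s)$ satisfies condition (b). Both conditions are preserved on multiplying by $n$.

Rescaling $t$ and $h$ identifies $S_n(\kappa_1)$ with $S_1(n\kappa_1)$. By Lemma~\ref{lem:slit}(i), every smaller scaling of $X[n\kappa_1]$ embeds into this set.

Next, compose the map in Lemma~\ref{lem:slit} with the polar coordinates $\pi|z|^2=A-h$, $\arg z=-t$. This embeds $D(A-2\eta)$ into $D(A)$, taking $\partial D(s)$ into $\{\pi|z|^2>A-s-\eta\}$. Using this map in the $z$ variable as well, we see that every smaller scaling of $X[ng]$ embeds into $S_n(C-\kappa_2)$.

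Since $A=(d+1)\delta$, we have $\sum_{i=1}^dg(i\delta)=dC-\sum_{i=1}^d\kappa_2(i\delta)$. The lemma now follows from \eqref{eqn:stack} and Lemma~\ref{lem:lattice}.
\end{proof}

\begin{proposition}
\label{prop:main}
Let $G\le K$ be nested functions, and suppose that $X$ symplectically embeds into $\{0<t<1,\ G(z)<h<K(z)\}$. Then for all $\delta>0$ we have
\[
F_\delta(X)\le\Lambda_\delta(K)-\Lambda_\delta(G).
\]
\end{proposition}

\begin{proof}
Take $d$ so large that all of the data are supported in the interior of $D(A)$. Write $K=\sum_jK_j$ and $G=\sum_jG_j$. Choose constants $C_j$ and $C_j'$ as in Lemma~\ref{lem:layer} for the round functions $-K_j$ and $G_j$. Let $C=\sum_jC_j$ and $C'=\sum_jC_j'$.

The set $S_n(-C',C)$ over $D(A)$ contains the three disjoint sets
\[
S_n(-C',G),\qquad S_n(G,K),\qquad S_n(K,C).
\]
The second contains $n$ disjoint copies of $X$, by translation in $t$. The first is symplectomorphic to $S_n(C'+G)$, and by \eqref{eqn:shear} the third is symplectomorphic to $S_n(C-K)$. So \eqref{eqn:stack} and Lemma~\ref{lem:layer} give
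\begin{equation}
\label{eqn:total}
F_\delta(S_n(-C',C))\ge n\big(F_\delta(X)+d(C+C')+\Lambda_\delta(G)-\Lambda_\delta(K)\big)-O(1)
\end{equation}
as $n\to\infty$.

On the other hand, $S_n(-C',C)$ is an open polydisk with areas $A$ and $L=n(C+C')$. By \cite{qech}, its $k^{th}$ capacity is the minimum of $Ai+Lj$ over nonnegative integers with $(i+1)(j+1)\ge k+1$. Taking $j=d$ and $i=\lfloor k/(d+1)\rfloor$ shows that $c_k\le\delta k+dL$. Thus the left side of \eqref{eqn:total} is at most $nd(C+C')$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Domains with circle symmetry}
\label{sec:hopf}

We now prove Theorem~\ref{thm:hopf}. A Hopf invariant nice star-shaped domain has the form
\[
X=\left\{z\in\C^2\;\big|\;\pi|z|^2\le f([z])\right\}
\]
for a smooth positive function $f$ on $S^2=\C P^1$. Its boundary is identified with the sphere $\pi|z|^2=1$ with the contact form $f\lambda_0$. Here $\lambda_0$ is a connection on the Hopf bundle, and its curvature is an area form on $S^2$ of total area $1$.

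We will use the theorem of Hryniewicz \cite{hry}, extending \cite{hwz}, that every Hopf orbit of a dynamically convex domain bounds a disk-like global surface of section.

\begin{lemma}
\label{lem:slope}
Suppose that $X$ is dynamically convex. Let $C_h\subset f^{-1}(h)$ be a smooth family of regular level circles. Let $w(h)$ be the area of the disk bounded by $C_h$ on the side toward which $f$ increases. Then $(hw)'<0$.
\end{lemma}

\begin{proof}
Trivialize the Hopf bundle over these disks so that $\lambda_0=dt+w\,d\varphi$ over the annulus swept out by the circles. There the contact form is $h\,dt+hw\,d\varphi$. Since $w'<0$, the Reeb vector field is a positive multiple of $-(hw)'\partial_t+\partial_\varphi$.

The other disk bounded by $C_h$ contains a local minimum of $f$, and the fiber over this point is a Hopf orbit $B$. The $t$ circle links $B$ once. The $\varphi$ circle does not link $B$, because it bounds a section over the first disk. As $B$ bounds a global surface of section, the flow on the torus over $C_h$ links $B$ at a positive rate. Hence $-(hw)'>0$.
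\end{proof}

Write $\{x\}$ for the fractional part of $x$, and put $\Phi(s)=\int_0^s\{r/\delta\}\,dr$.

\begin{lemma}
\label{lem:telescope}
Let $A_1,\ldots,A_m$ be disjoint closed annuli in $D(b)$. Suppose that the boundary circles of $A_j$ enclose areas $s_j^-<s_j^+$. Then
\[
\sum_j\left(\Phi(s_j^+)-\Phi(s_j^-)\right)\le\Phi(b).
\]
\end{lemma}

\begin{proof}
Among intervals of a given length, one starting at $0$ minimizes the integral of $\{r/\delta\}$. So $\Phi$ is superadditive, and it is also increasing. The outermost annuli have $\sum s_j^+\le b$, and hence $\sum\Phi(s_j^+)\le\Phi(b)$. Now apply induction to the disks enclosed by their inner boundaries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}.]
If $f$ is constant, then $X$ is a ball of some capacity $b$. In this case $c_k=db$ with $d^2+d\le2k$, so $e_k<0$. Assume from now on that $f$ is not constant, and fix $\delta>0$. It is enough to show that $F_\delta(X)<\vol(X)/\delta$.

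{\em Step 1: Flattening $f$.} Fix a nontrivial compact interval $J$ of regular values in the range of $f$. Given $\eta>0$, Sard's theorem provides a smooth function $\chi$ on the range of $f$ such that $h\le\chi(h)\le h+\eta$ and $0\le\chi'\le1$, with $\chi'=0$ near the critical values and $\chi'=1$ on $J$. Let $f_1=\chi\circ f$, and let $X_1\supset X$ be the corresponding domain.

The function $f_1$ is locally constant outside finitely many disjoint annuli $A_j$, each foliated by regular level circles of $f$. On these annuli, Lemma~\ref{lem:slope} gives
\begin{equation}
\label{eqn:chiw}
(\chi w)'=\chi'w+\chi w'\le w+hw'<0.
\end{equation}
After a unitary change of coordinates, $f$ attains its minimum at $p=[0:1]$. Near $p$, the function $f_1$ is equal to its minimum value $b$.

{\em Step 2: A Hamiltonian model.} Over $S^2\setminus\{p\}$ we have the standard coordinates $t=\arg z_1$ and $R_{-t}z_2\in\op{int}D(1)$, in which $\lambda_0=dt+\alpha$ for a primitive $\alpha$ of the area form. Change $t$ by a compactly supported function on the base, so that $\alpha=v\,d\varphi$ on each $A_j$. Here $v$ is the area of the disk which is bounded by the level circle and does not contain $p$. We have
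\[
d(f_1\lambda_0)=df_1\wedge dt+d(f_1\alpha).
\]
We claim that $d(f_1\alpha)$ is an area form. This is clear outside the annuli. On $A_j$, it amounts to showing that $s=f_1v$ has positive derivative with respect to $v$. There are two cases, in which primes denote derivatives with respect to the value $h$ of $f$.
\begin{itemize}
\item
If $v=w$, then $v'<0$, and $s'<0$ by \eqref{eqn:chiw}.
\item
If $v=1-w$, then $v'>0$, and $s'=\chi'-(\chi w)'>\chi'\ge0$.
\end{itemize}
This proves the claim. By Stokes's theorem, $s$ is the area enclosed by the level circle with respect to $d(f_1\alpha)$. In both cases we have
\begin{equation}
\label{eqn:slope}
\frac{df_1}{ds}<1.
\end{equation}

By Moser's theorem, we can identify $(S^2\setminus\{p\},d(f_1\alpha))$ with $(\op{int}D(b),\omega_0)$, by a map which is a rescaling of the standard coordinate near $p$. Let $K$ be the function $f_1-b$ in these coordinates, extended by zero. Then $K\ge0$ is nested. It has one round summand for each $A_j$, whose profile $\kappa_j$ is locally constant outside an interval $[s_j^-,s_j^+]$. By \eqref{eqn:slope} we have $\kappa_j'<1$.

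Define $H(t,z)=K(R_{-t}z)+b-\pi|z|^2$ on $\R/\Z\times D(b)$. The domain $X_H$ agrees with a ball near the circle $\partial X_H\cap\{\zeta=0\}$. Away from this circle, in the coordinates $(t,R_{-t}z)$, the symplectic form restricts to $\partial X_H$ as $dK\wedge dt+\omega_0$. So there is a diffeomorphism $\partial X_1\to\partial X_H$ matching the restricted symplectic forms. It follows that $X_1$ and $X_H$ have the same volume and ECH capacities.

{\em Step 3: The estimate.} By \eqref{eqn:open} and \eqref{eqn:shear}, for every $\epsilon>0$ the domain $X_H$ embeds into
\[
\left\{0<t<1,\ \ \pi|z|^2-b-\epsilon<h<K(z),\ \ z\in D(b)\right\}.
\]
Let $\kappa_0(s)=\min(s-b,0)$. Apply Proposition~\ref{prop:main}, with $G$ a radial function whose profile approximates $\kappa_0$, and let $\epsilon\to0$. We obtain
\[
F_\delta(X_1)\le\sum_{j\ge1}\sum_{i\ge1}\kappa_j(i\delta)-\sum_{i\ge1}\kappa_0(i\delta).
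\]
We also have $\vol(X_1)=\sum_{j\ge1}\int\kappa_j-\int\kappa_0$. For any compactly supported Lipschitz function $\kappa$ on $[0,\infty)$,
\[
\frac1\delta\int_0^\infty\kappa(s)\,ds-\sum_{i\ge1}\kappa(i\delta)=-\int_0^\infty\kappa'(s)\{s/\delta\}\,ds.
\]
Combining these facts with Lemma~\ref{lem:telescope} gives
\begin{align*}
\frac{\vol(X_1)}{\delta}-F_\delta(X_1)
&\ge\Phi(b)-\sum_{j\ge1}\int_{s_j^-}^{s_j^+}\kappa_j'(s)\{s/\delta\}\,ds\\
&\ge\sum_{j\ge1}\int_{s_j^-}^{s_j^+}\left(1-\kappa_j'(s)\right)\{s/\delta\}\,ds.
\end{align*}
All of the integrands in the last line are nonnegative. On $f^{-1}(J)$ we have $f_1=f+\text{constant}$, where the constant tends to $0$ with $\eta$. So the contribution of $f^{-1}(J)$ converges to a positive number as $\eta\to0$. Since $F_\delta(X)\le F_\delta(X_1)$ and $\vol(X_1)\to\vol(X)$, we conclude that $F_\delta(X)<\vol(X)/\delta$.
\end{proof}

\section{The uniform bound}
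\label{sec:uniform}

Let $X$ be uniformly dynamically convex, and let $B$ be a Hopf orbit of action $a$. To prove Theorem~\ref{thm:uniform}, it is enough to show that for all $\delta>0$ we have
\begin{equation}
\label{eqn:goal}
F_\delta(X)\le\frac2\delta\left(\vol(X)+a^2\right).
\end{equation}
Write $D=D(a)$ and $u(z)=a-\pi|z|^2$, so that $\phi_u^t=R_t$. Below, $c$ and $C$ denote positive constants which may change from line to line.

\subsection{A Hamiltonian model}

\begin{lemma}
\label{lem:model}
After an arbitrarily $C^1$ small perturbation of $X$, which keeps $B$ as an orbit of action $a$, there is a diffeomorphism $\partial X\setminus B\simeq\R/\Z\times\op{int}D$ with the following properties.
\begin{description}
\item{(i)} The contact form is $\lambda=\lambda_0+H\,dt+df$, where $H=u$ and $f=0$ near $\partial D$. Near $B$, the diffeomorphism is the standard one for the boundary of the ball $X_u$.
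\item{(ii)} The Reeb vector field $R$ satisfies $c\le dt(R)\le C$.
\item{(iii)} The linearization of the flow $R_t\circ\phi_H^t$ rotates every nonzero tangent vector by at least $cT-C$ turns during any time interval of length $T$.
\end{description}
\end{lemma}

\begin{proof}
By the neighborhood theorem for transverse knots, there are coordinates $(h,\varphi,\zeta)\in\R\times\R/\Z\times\C$ near $B$ in which the Liouville form is $h\,d\varphi+\lambda_0$, and $\partial X$ is the graph $h=a-E_\varphi(\zeta)$ with $E_\varphi=O(|\zeta|^2)$. Choose them to induce the Seifert framing. Since $B$ has self-linking number $-1$, its rotation number in this framing is $\theta(B)-1>0$.

An element of $\widetilde{\op{Sp}}(2)$ with positive rotation number is the endpoint of a positive path; compare \cite{lm}. Indeed, up to conjugacy it is a positive rotation, or it is arbitrarily close to one, or it is a product of two conjugates of positive rotations. So after a $\varphi$-dependent linear symplectic change of $\zeta$, we may assume that $E_\varphi$ has positive definite Hessian on a neighborhood $U$ of $B$.

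Replace $E_\varphi$ by $\beta E_\varphi+(1-\beta)\pi|\zeta|^2$. Here $\beta$ is a slowly varying function of $\log|\zeta|$, equal to $0$ near $B$ and equal to $1$ for $|\zeta|\ge\epsilon$. The Hessian stays bounded and positive definite on $U$, uniformly in $\epsilon$. Near $B$, the new hypersurface agrees with $\partial X_u$.

Choose a closed $1$-form $\sigma$ on the complement of $B$ which equals $d\arg\zeta$ in $U$. For the original flow, every trajectory segment of length $T$ satisfies
\begin{equation}
\label{eqn:two}
\int\sigma\ge cT-C,\qquad\op{rot}\ge cT-C.
\end{equation}
The first inequality holds because $B$ bounds a global surface of section which is smooth up to the boundary and has bounded return time; see \cite{hry} and \cite[\S1.2]{fh}. The second is our hypothesis.

These inequalities persist for the perturbed flow if $\epsilon$ is small. To see this, note that they hold inside $U$ with constants independent of $\epsilon$, by the positivity of the Hessian. A passage from $\partial U$ to the perturbed region takes time at least $c\log(1/\epsilon)-C$. Between passages through $U$ that meet the perturbed region, a trajectory follows the original flow. The bounded loss incurred at each transition is therefore absorbed by the adjacent long passage.

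Now average $\sigma$ over a long time interval of the perturbed Reeb flow. By \eqref{eqn:two}, the result is positive on $R$. It still equals $d\arg\zeta$ near $B$. Hence it is $dt$ for a fibration $t:\partial X\setminus B\to\R/\Z$, and (ii) holds. The fibers are disks, because $B$ is unknotted, and they have $d\lambda$-area $a$. By Moser's theorem we can identify them with $\op{int}D$, in the standard way near the boundary. Then $d\lambda=\omega_0+dH\wedge dt$ with $H=u$ near $\partial D$. The closed form $\lambda-\lambda_0-H\,dt$ vanishes near the boundary, and so it is exact. This gives (i).

Finally, the standard frame of $D$ differs from a global trivialization of the contact structure by an integer number of turns along the $t$ circle. This integer can be computed near $B$, so it is the same as for the ball. On the ball, the rotation per unit of $t$ is $2$ in the global trivialization and $1$ in the frame of $D$. Thus, up to a bounded error, $\op{rot}$ is the rotation of the linearization of $R_t\circ\phi_H^t$. So (iii) follows from \eqref{eqn:two} and (ii).
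\end{proof}

Since volume and each ECH capacity are continuous under such perturbations, it suffices to prove \eqref{eqn:goal} for the perturbed domain. The flow $R_t\circ\phi_H^t$ is generated by the $1$-periodic Hamiltonian
\[
\widetilde H=u+H\circ R_{-t}.
\]
By Stokes's theorem,
\begin{equation}
\label{eqn:calabi}
\int_0^1\!\!\int_D\widetilde H\,\omega_0\,dt=\vol(X)+\frac{a^2}2.
\end{equation}
We are free to compose the flow of $\widetilde H$ with a loop $g_t$ of compactly supported area preserving diffeomorphisms of $\op{int}D$. This corresponds to changing the identification in Lemma~\ref{lem:model} by the loop $R_{-t}g_tR_t$. It preserves (i) and (ii), and hence \eqref{eqn:calabi}.

\subsection{Making the Hamiltonian concave}

Let $\Sigma=(0,a)\times(0,1)$, with coordinates $(q,p)$.

\begin{lemma}
\label{lem:concave}
There are an area preserving identification $\op{int}D\simeq\Sigma$, and a continuous function $\widehat H$ on $\R/\Z\times\overline\Sigma$ which is concave in $p$ and vanishes on $\partial\Sigma$, with the following property. For every $\eta>0$, after composing with a loop as above, we have $|\widetilde H-\widehat H|\le\eta$.
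\end{lemma}

\begin{proof}
{\em Step 1: A twisted line field.} Consider the linearized flow of $\widetilde H$ on the bundle of oriented tangent directions over $\R/\Z\times D$. Let $\Theta$ be the angle of a direction. Let $\overline\Theta$ be the average of $\Theta$ over the time interval $[0,T]$, computed using a continuous lift along each trajectory. This is a map to $\R/\Z$ which restricts to an orientation preserving diffeomorphism on each fiber. For $T$ large, Lemma~\ref{lem:model}(iii) shows that it has positive derivative along the flow. Near $\partial D$ the flow is a rigid rotation, so there $\overline\Theta-\Theta$ is constant.

A suitable level set of $\overline\Theta$ is thus a $1$-periodic family of oriented line fields $L_t$ on $D$. These point vertically upward near $\partial D$, and the linearized flow crosses them transversely in the counterclockwise direction.

{\em Step 2: Straightening.} By the Poincar\'e-Bendixson theorem, every leaf of $L_t$ runs from the lower half of $\partial D$ to the upper half. Let $q_t$ be the area to the left of the leaf through a point. Let $p_t$ be the time that the Hamiltonian flow of $-q_t$ takes to reach this point from the bottom of the leaf. Since $q_t$ measures area, each leaf has total time $1$. So $\psi_t=(q_t,p_t)$ is an area preserving diffeomorphism $\op{int}D\to\Sigma$ which makes $L_t$ vertical.

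Use $\psi_0$ to identify $\op{int}D$ with $\Sigma$, and put $g_t=\psi_t\psi_0^{-1}$. Since all of the $L_t$ agree near $\partial D$, the loop $g_t$ is the identity near $q=0$ and $q=a$. Near $p=0$ it is a cotangent lift
\[
(q,p)\longmapsto\left(e_t(q),\,p/e_t'(q)\right),
\]
where $e_t$ is a loop of compactly supported diffeomorphisms of $(0,a)$. It has the analogous form near $p=1$.

Let $\widehat H$ be the Hamiltonian generating $g_t\circ\phi_{\widetilde H}^t$, normalized to vanish on $\partial\Sigma$. Its linearized flow turns the vertical direction counterclockwise. Since $\dot q=\widehat H_p$, this means that $\widehat H_{pp}<0$.

{\em Step 3: Correcting the loop near the boundary.} The cotangent lifts of $(1-r)\op{id}+re_t$, for $r\in[0,1]$, form an isotopy generated by a Hamiltonian which is linear in $p$. Multiply this Hamiltonian by a cutoff function of $p/\epsilon$ and take the map at $r=1$. Do the same near $p=1$. This gives a loop $j_t$ which equals $g_t$ near $\partial\Sigma$ and is supported within distance $\epsilon$ of $\{p=0\}\cup\{p=1\}$. By rescaling $p$, the Hamiltonian generating $t\mapsto j_t$ is $O(\epsilon)$.

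The loop $j_t^{-1}g_t$ is compactly supported. The Hamiltonian generating $j_t^{-1}g_t\circ\phi^t_{\widetilde H}$ agrees with $\widehat H$ outside the support of $j_t$. On that support, both functions tend to zero uniformly as $\epsilon\to0$.
\end{proof}

Define $m(t,q)=\max_p\widehat H(t,q,p)$. A concave function on $[0,1]$ vanishing at the endpoints is nonnegative, and its integral is at least half of its maximum. By \eqref{eqn:calabi} and Lemma~\ref{lem:concave}, we therefore have
\begin{equation}
\label{eqn:m}
\int_0^1\!\!\int_0^am\,dq\,dt\le2\vol(X)+a^2.
\end{equation}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}.]
Fix $\eta>0$, and assume that $|\widetilde H-\widehat H|\le\eta$.

{\em Step 1: Enlarging $X$.} On $D$, define
\[
H'=H+a+2\eta=\widetilde H\circ R_t+\pi|z|^2+2\eta>0.
\]
Extend $H'$ to $D(a+\eta)$ as a function of $\pi|z|^2$ with negative derivative, which is linear near the boundary and vanishes on it. Then $X_{H'}$ has smooth boundary, and $\lambda_0+H'dt+df$ is a contact form on this boundary. Over $D$ this follows from Lemma~\ref{lem:model}(ii), as the form is $\lambda+(a+2\eta)dt$. Over the added collar it follows because $H'$ is radial and decreasing.

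There is an exact symplectic cobordism $W$ between $(\partial X,\lambda)$ and this contact manifold. Over $\op{int}D$, it is the region $\{H\le h\le H'\}$ with primitive $\lambda_0+h\,dt+df$. Near $\partial D$ and over the collar, it is the toric region in $\C^2$ between $\partial X_u$ and $\partial X_{H'}$. The domains $X\cup W$ and $X_{H'}$ have the same contact boundary, so
\begin{equation}
\label{eqn:enlarge}
F_\delta(X)\le F_\delta(X\cup W)=F_\delta(X_{H'}).
\end{equation}

{\em Step 2: Removing the dependence on $p$.} Apply \eqref{eqn:open} to $X_{H'}$, followed by \eqref{eqn:shear} with $G=-\pi|z|^2$. This embeds $X_{H'}$ into the set where $0<t<1$, $z\in D(a+\eta)$, and
\[
-a-\eta\le-\pi|z|^2<h<H'\circ R_{-t}-\pi|z|^2+\eta.
\]
The upper bound here is at most $\widehat H+4\eta$ over $D$, and at most $3\eta$ over the collar.

Outside some compact subrectangle of $\Sigma$ we have $\widehat H\le\eta$. By Moser's theorem, the inclusion of this subrectangle into the annulus
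\[
Z=(-\eta,a+\eta)\times\R/\Z
\]
extends to an area preserving embedding of $D(a+\eta)$ into $Z$. Extend $m$ by zero, and translate in $h$. We find that $X_{H'}$ embeds into
\begin{equation}
\label{eqn:annular}
\left\{0<t<1,\ \ 0<h<M(t,q),\ \ (q,p)\in Z\right\},
\end{equation}
where $M$ is a smooth function with $a+m+6\eta\le M\le a+m+7\eta$.

{\em Step 3: Removing the dependence on $t$.} Put
\[
\ell(q)=\int_0^1M(t,q)\,dt,\qquad\tau(t,q)=\frac1{\ell(q)}\int_0^tM(t',q)\,dt'.
\]
The map
\[
(t,h,q,p)\longmapsto\left(\tau,\ \frac{h}{\tau_t},\ q,\ p+\frac{h\tau_q}{\tau_t}\right)
\]
preserves $h\,dt-p\,dq$ on the universal cover, and descends to $p\in\R/\Z$. It takes the set \eqref{eqn:annular} to the corresponding set with $\ell(q)$ in place of $M(t,q)$. By \eqref{eqn:m}, there is a smooth compactly supported function $\ell^+\ge0$ on $\R$ which dominates $\ell$ on $(-\eta,a+\eta)$ and satisfies
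\[
\int_\R\ell^+\le2\vol(X)+2a^2+O(\eta).
\]

{\em Step 4: Averaging.} For any large number $r$, we can embed $Z$ into $\C$ by $\pi|z|^2=q+r$ and $\arg z=p$. Apply Proposition~\ref{prop:main} with $G=0$ and $K(z)=\ell^+(\pi|z|^2-r)$. Together with \eqref{eqn:enlarge}, this gives
\[
F_\delta(X)\le\sum_{i\ge1}\ell^+(i\delta-r).
\]
The average of the right side, as $r$ ranges over an interval of length $\delta$, is $\delta^{-1}\int\ell^+$. Letting $\eta\to0$ proves \eqref{eqn:goal}.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}.]
Fix $k\ge1$ and let $q=2k+1$. The Reeb flow on the boundary of the ellipsoid $E(2,q)$ is periodic. There are two exceptional orbits $\gamma_1,\gamma_2$, with actions $2$ and $q$ and rotation numbers $1+2/q$ and $1+q/2$. All other simple orbits have action $2q$ and rotation number $q+2$. The orbit space is an orbifold sphere of area $1$.

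Remove an arc joining the two orbifold points. Over the remaining open disk, the contact form can be written as $2q\,dt+\rho\,d\varphi$, where $\rho\in[0,1)$ is the area coordinate and $t,\varphi\in\R/\Z$. Given a small $\eta>0$, replace this form by
\[
F(\rho)\,dt+\rho\,d\varphi.
\]
Here $F$ is smooth, concave and nondecreasing, with $F'=q+1-\eta$ on $[0,1-2\eta]$ and $F=2q$ on $[1-\eta,1]$. By concavity,
\begin{equation}
\label{eqn:intercept}
F-\rho F'\ge F(0)>2q-(q+1)=2k.
\end{equation}
In particular the new form is contact, and so is the linear interpolation to the old one. By Gray's theorem, it is the contact form on the boundary of a nice star-shaped domain $X_\eta$.

Over the disk, the Reeb vector field is a positive multiple of $\partial_t-F'\partial_\varphi$. So the rotation per unit of $t$ is $q+2-F'\ge1+\eta$. The dynamics over the arc is unchanged. Thus $X_\eta$ is uniformly dynamically convex. Moreover
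\[
2\vol(X_\eta)=\int_0^1(F-\rho F')\,d\rho\longrightarrow2k\qquad\text{as }\eta\to0.
\]

By \eqref{eqn:intercept}, every closed orbit over the disk has action greater than $2k$. The only orbit sets of action less than $2k$ are therefore the iterates $\gamma_1^j$ with $j<k$. These are nondegenerate, and their ECH index is
\[
I(\gamma_1^j)=-j^2+\sum_{i=1}^j\left(2\left\lfloor i+\frac{2i}q\right\rfloor+1\right)=2j<2k.
\]
For a nondegenerate domain, $c_k$ is the action of an orbit set of ECH index $2k$; see \cite[\S5.1]{ruelle}. Approximating $X_\eta$ by nondegenerate domains, we conclude that $c_k(X_\eta)\ge2k$. Since $2\sqrt{k\vol(X_\eta)}\to2k$, the theorem follows.
\end{proof}

\end{document}
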